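\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Zz}{\mathcal{Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SP}{SP}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem*{antheo}{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{notn}[prop]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Realization theorems for higher homotopy groups of hypersurface complements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

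\begin{abstract}
Let $X$ be a smooth simply connected complex variety which is flexible or
covered by affine spaces, and let $D$ be a divisor on it. We prove that the
homotopy fibre of $X-D\to X$ is, in any given range of degrees, the
complement of a hypersurface in an affine space. We deduce that the groups
$\pi_2,\dots,\pi_n$ of a hypersurface complement with fundamental group
$\ZZ^2$ acting trivially can be prescribed at all primes $p>n/2+1$. This
is impossible at every prime $p<n/2$.
\end{abstract}

\section{Introduction}

Libgober~\cite{Li} showed that the group $\pi_n$ of the complement of a
hypersurface with isolated singularities in $\PP^{n+1}$ plays the part which
the fundamental group plays for plane curves. Ch\'eniot and
Libgober~\cite{CL} computed this group from a pencil of hyperplanes, by a
theorem of Zariski--van~Kampen type (see also~\cite{CE}). Such theorems
start from a given hypersurface and stop at the first non-trivial higher
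homotopy group. They do not say which groups, or which homotopy types,
actually occur.

Our knowledge of this question comes from special families. The first
non-trivial higher homotopy group is known for several classes of
arrangements (\cite{Ha}, \cite{DP}). Complements of discriminants and
resultants approximate certain iterated loop spaces, at least in homology
(\cite{Se}, \cite{Va}). The complement of any closed subvariety of $\CC^N$
becomes, up to homotopy, a hypersurface complement when multiplied by a
circle (cf.~\cite{FB}); this brings in the moment-angle complexes~\cite{Su}.

We give here a general construction. Recall that a smooth variety is
\emph{flexible} if each of its tangent spaces is spanned by velocity vectors
of algebraic actions of the additive group~\cite{AFKKZ}. Homogeneous spaces
of semisimple groups are flexible. We say that a variety is \emph{covered by
affine spaces} if each point has a Zariski neighbourhood isomorphic to an
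affine space. Flag varieties, smooth complete toric varieties and smooth
projective rational surfaces have this property. Our main result is
Theorem~\ref{t:main}, which contains the following.

\begin{antheo}
Let $X$ be a smooth simply connected variety which is flexible or covered by
affine spaces. Let $D\subset X$ be a divisor and let $n\geq1$. There are a
hypersurface $V\subset\CC^{n+1}$ and an $(n+1)$-connected map from
$\CC^{n+1}-V$ to the homotopy fibre of the inclusion $X-D\to X$. In
particular
\[
 \pi_k(\CC^{n+1}-V)\cong\pi_{k+1}(X,X-D)\qquad\text{for }1\leq k\leq n.
\]
If $D$ is smooth, $V$ can be taken smooth.
\end{antheo}

Nothing is assumed about the singularities or the positivity of $D$. The
theorem shows, for instance, that for \emph{every} non-empty smooth
quasi-projective variety $L$ the space $S^1\times\Omega\Sigma^2L$ is, in any
range of degrees, the complement of a smooth affine hypersurface
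(Corollary~\ref{t:examples}). Its principal application determines, up to
the primes between $n/2$ and $n/2+1$, where the higher homotopy groups can
be prescribed (Theorem~\ref{t:groups}).

\begin{antheo}
Let $n\geq2$ and let $A_2,\dots,A_n$ be finitely generated abelian groups.
There is a hypersurface $V\subset\CC^{n+1}$ whose complement $U$ has
fundamental group $\ZZ^2$, acting trivially on $\pi_2(U),\dots,\pi_n(U)$, and
satisfies
\[
 \pi_k(U)\otimes\ZZ_{(p)}\cong A_k\otimes\ZZ_{(p)}\qquad(2\leq k\leq n)
\]
for all primes $p>n/2+1$. For each prime $p<n/2$ there are groups $A_k$ for
which no hypersurface, in any dimension, has these properties at $p$.
\end{antheo}

To prove the first theorem we construct a morphism $\CC^N\to X$ which
behaves like the path fibration of $X$ in a range of degrees. Paths are
replaced by chains of affine lines, as in Gromov's composed
sprays~\cite{Gr}. It was known that such chains give surjective morphisms
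from affine spaces~\cite{Ku}, and Koll\'ar~\cite{Ko} used families of
rational curves to obtain surjections on fundamental groups. For flag
varieties, the chains with fixed ends form the braid varieties
of~\cite{CGGS}. The new point is that the chains with fixed ends approximate
the loop space of $X$, for \emph{all} pairs of ends, and that doubling their
length doubles the range of the approximation.

Section~\ref{s:prelim} compares fibres with homotopy fibres and introduces
the sprays we need. The doubling argument occupies section~\ref{s:chains};
these two sections suffice for the first theorem. Sections~\ref{s:def}
and~\ref{s:link} produce varieties to which it applies, first with
prescribed homology and then with prescribed homotopy. Both theorems are
proved in section~\ref{s:main}.

\begin{notn}
\begin{enumerate}
\item Varieties are complex, separated and not necessarily connected.
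Homotopy notions refer to the classical topology. A divisor is a closed
subvariety of pure codimension one. A \emph{cell} is a Zariski open subset
isomorphic to an affine space.
\item Connected spaces are non-empty. A map is \emph{$j$-connected} if its
homotopy fibres are $(j-1)$-connected, that is, if it is bijective on
$\pi_i$ for $i<j$ and surjective on $\pi_j$.
\item We write $\times^h$ for homotopy fibre products, $\Omega$ for loop
spaces and $\Sigma$ for the unreduced suspension, so that
$\Sigma^2\emptyset=S^1$.
\end{enumerate}
\end{notn}

\section{Preliminaries}
\label{s:prelim}

\subsection{Fibres and homotopy fibres}

Our morphisms will be smooth but not locally trivial. The following notion
measures their distance from fibrations.

\begin{dfn}
A submersion $f\colon W\to B$ of manifolds is a \emph{$j$-fibration} if, for
every $b\in B$, the natural map from $f^{-1}(b)$ to the homotopy fibre of
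$f$ over $b$ is $j$-connected.
\end{dfn}

We use three standard facts about sheaves of spaces on a manifold $B$ (see
\cite[section~3]{Vo} and \cite[section~A.1]{Lu}). Limits and colimits are
meant in the homotopical sense.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item A submersion $f\colon W\to B$ defines a sheaf $[W]$, the image of the
final sheaf under the left adjoint of $f^*$. Its formation commutes with
base change, its stalks are the fibres of $f$, and
$[W_1\times_BW_2]=[W_1]\times[W_2]$.
\item A sheaf $\Ff$ has a total space $|\Ff|$, a space over $B$, and
$|[W]|=W$. The functor $|\,\cdot\,|$ is left adjoint to the constant sheaf
functor. It preserves colimits and takes maps which are $j$-connected on
stalks to $j$-connected maps.
\item A space $E$ over $B$ defines a locally constant sheaf $\hat E$ whose
stalks are its homotopy fibres, and $|\Ff\times\hat E|=|\Ff|\times^h_BE$.
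For a submersion there is a natural map $[W]\to\hat W$. It is an equivalence
on total spaces, and on stalks it is the map from fibres to homotopy fibres.
\end{enumerate}

\begin{lem}
\label{t:sub}
Let $f\colon W\to B$ be a submersion.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item If the fibres of $f$ are $c$-connected, so are its homotopy fibres.
\item If $f$ is a $j$-fibration and $B'\subset B$ is open, then
$f^{-1}(B')\to W\times^h_BB'$ is $j$-connected.
\end{enumerate}
\end{lem}

\begin{proof}
Apply (b) to the map from $[W]$ to the final sheaf, and to the map
$[W]\times[B']\to\hat W\times[B']$.
\end{proof}

The next lemma is the source of the doubling.

\begin{lem}
\label{t:join}
Let $W_1\to B$ and $W_2\to B$ be $j$-fibrations, with $j\geq1$. Every
homotopy fibre $\Psi$ of
$W_1\times_BW_2\to W_1\times^h_BW_2$ is connected and satisfies
$\tilde H_i(\Psi,\ZZ)=0$ for $i<2j$.
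\end{lem}

\begin{proof}
Consider the square
\[
\begin{CD}
 [W_1]\times[W_2] @>>> [W_1]\times\hat W_2\\
 @VVV @VVV\\
 \hat W_1\times[W_2] @>>> \hat W_1\times\hat W_2
\end{CD}
\]
and the map from the pushout of its first three corners to the fourth. On
stalks, the homotopy fibres of this map are joins of two $(j-1)$-connected
spaces, hence are $2j$-connected. By (b), the induced map of total spaces
also has $2j$-connected homotopy fibres. The total space of the upper left
corner is $W_1\times_BW_2$. By (c), those of the other three corners are all
equivalent to $W_1\times^h_BW_2$ through the maps of the square. The
homotopy fibres in question are therefore the suspensions $\Sigma\Psi$.
\end{proof}

To start the induction we need a variant of \cite[Lemma~1.5]{No}.

\begin{lem}
\label{t:general}
Let $f\colon W\to B$ be a smooth morphism of connected smooth varieties, all
of whose fibres are connected. For general $b\in B$, the map from
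$f^{-1}(b)$ to the homotopy fibre is $1$-connected.
\end{lem}

\begin{proof}
The homotopy fibre is connected by Lemma~\ref{t:sub}. Let $B^\circ$ be a
dense Zariski open set over which $f$ is topologically locally
trivial~\cite{Ve}. Put $W^\circ=f^{-1}(B^\circ)$, and take $b\in B^\circ$
and $w\in f^{-1}(b)$. A loop in the homotopy fibre consists of a loop
$\gamma$ in $W$ based at $w$ and a disc $\delta$ in $B$ bounded by
$f\circ\gamma$. By general position we may suppose that $\gamma$ lies in
$W^\circ$ and that only finitely many points of the disc are mapped outside
$B^\circ$.

Surround these points by small disjoint discs and join the discs to the base
point by arcs which meet only there. Let $T$ be the union of the discs and
arcs. We can lift $\delta$ on the small discs because $f$ is a surjective
submersion. We can then lift it on the arcs, with prescribed ends, because
$W^\circ\to B^\circ$ is a fibration with connected fibres. This gives a lift
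on the contractible set $T$, equal to $w$ at the base point. Pushing
$\gamma$ across this lift deforms $(\gamma,\delta)$ into a pair lying in
$(W^\circ,B^\circ)$. Such a pair is a loop in the homotopy fibre of
$W^\circ\to B^\circ$, which is equivalent to $f^{-1}(b)$.
\end{proof}

\subsection{Reversible sprays}

\begin{dfn}
Let $X$ be a connected smooth variety. A \emph{reversible spray} on $X$ is
an algebraic line bundle $\alpha\colon E\to X$ together with a smooth
morphism $\omega\colon E\to X$ which agrees with $\alpha$ on the zero
section and all of whose fibres are isomorphic to $\CC$. Its \emph{direction}
at $x$ is the image in $T_xX$ of the differential of $\omega|_{E_x}$ at the
origin. We say that $X$ has \emph{enough reversible sprays} if these
directions span every tangent space.
\end{dfn}

The second half of the following proof is Gromov's extension argument
\cite[3.5.B]{Gr}.

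\begin{lem}
\label{t:enough}
A connected smooth variety which is flexible or covered by affine spaces has
enough reversible sprays.
\end{lem}

\begin{proof}
An action $\omega\colon X\times\CC\to X$ is a reversible spray, since
$(x,\tau)\mapsto(\omega(x,\tau),\tau)$ is an automorphism. This settles the
flexible case.

Let $C\subset X$ be a cell and let $\theta\colon C\times\CC\to C$ be the flow
of a non-zero constant vector field. As $C$ is affine, $\Delta=X-C$ is a
divisor. Put $E=\mathcal O(-K\Delta)$, so that $E|_C=C\times\CC$. Cover $X$
by finitely many affine open sets $\Spec A$ on which $\Delta$ has an equation
$f$. On each of them $E$ has a fibre coordinate $v$ with $\tau=f^Kv$. Since
$\theta$ is the identity for $\tau=0$, there is $Q\in A_f[\tau]$ such that
$\theta$ maps $\{1+\tau Q\neq0\}$ into $\Spec A$. Each member $z$ of a finite
set of generators of $A$ then satisfies
\[
 \theta^*z=z+\frac{\tau P_z}{(1+\tau Q)^l},\qquad P_z\in A_f[\tau].
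\]
For $K$ large, $\tau Q$ and the $\tau P_z$ belong to $f^2A[v]$. So $\theta$
extends to a morphism $\omega\colon E\to X$ which is congruent to $\alpha$
modulo $f^2$. It is smooth along $\alpha^{-1}(\Delta)$, where
$d\omega=d\alpha$, and clearly smooth elsewhere. Its fibres are those of
$\theta$ over $C$ and those of $\alpha$ over $\Delta$. Thus it is a
reversible spray, and the directions so obtained span the tangent spaces
of~$C$.
\end{proof}

\section{Chains of lines}
\label{s:chains}

In this section $X$ is a smooth simply connected variety with enough
reversible sprays. We shall prove the following.

\begin{prop}
\label{t:path}
For every $j\geq1$ there are a morphism $g\colon\CC^N\to X$ and a closed
subvariety $Z\subset\CC^N$ of codimension greater than $j$, with $N>j$, such
that the restriction of $g$ to $\CC^N-Z$ is a $j$-fibration.
\end{prop}

\subsection{Correspondences}

Fix an integer $k\geq3$ and put $c=2k-2$.

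\begin{dfn}
A \emph{correspondence} is a smooth morphism of varieties
$(\alpha,\omega)\colon R\to X\times X$ such that all the varieties
\[
 R(x,\cdot)=\alpha^{-1}(x),\qquad R(\cdot,y)=\omega^{-1}(y)
\]
are $c$-connected. We denote its fibre over $(x,y)$ by $R(x,y)$. We call $R$
a $j$-fibration if $R\to X\times X$ is one.
\end{dfn}

For two varieties over $X\times X$, put
$R\circ S=\{(\rho,\sigma)\mid\omega(\rho)=\alpha(\sigma)\}$, mapped to
$X\times X$ by $(\alpha(\rho),\omega(\sigma))$. Powers $R^l$ refer to this
composition. A composite of correspondences is a correspondence. Indeed it
is smooth over $X\times X\times X$, and the connectivity condition follows
from Lemma~\ref{t:sub}(i).

\begin{lem}
\label{t:exist}
There is a correspondence $R$ with the following property. For all $l$ and
$x$, the variety $R^l(x,\cdot)$ is the complement of a closed subvariety of
codimension at least $k$ in an affine space of dimension at least $k$, and
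$\omega$ extends to this affine space.
\end{lem}

\begin{proof}
Choose reversible sprays $E_1,\dots,E_r$, with $r\geq1$, whose directions
span every tangent space, and put $T=E_1\circ\dots\circ E_r$. Both
$\alpha$ and $\omega$ are smooth on $T$. Each $T(x,\cdot)$ is a tower of line
bundles over a point, hence is isomorphic to $\CC^r$. Each $T(\cdot,y)$ is a
tower of smooth morphisms with fibres $\CC$. It is therefore contractible by
Lemma~\ref{t:sub}(i), and in particular irreducible.

Let $\Theta\subset T$ be the critical locus of $(\alpha,\omega)$. By the
choice of the $E_i$ it misses the zero section. So it meets each
$T(x,\cdot)$ and each $T(\cdot,y)$ in a proper closed subset. Let
$R\subset T^k$ be the open set of chains $(\rho_1,\dots,\rho_k)$ with
$\rho_i\notin\Theta$ for at least one $i$. At such a chain $(\alpha,\omega)$
is a submersion. To see this, take tangent vectors at the two ends. Carry the
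first forwards to $\alpha(\rho_i)$ using the smoothness of $\alpha$, carry
the second backwards to $\omega(\rho_i)$ using that of $\omega$, and lift the
resulting pair at $\rho_i$.

Counting dimensions one link at a time, we see that $T^k-R$ has codimension
at least $k$ in each $T^k(x,\cdot)$ and each $T^k(\cdot,y)$. These are
contractible manifolds, so $R(x,\cdot)$ and $R(\cdot,y)$ are
$(2k-2)$-connected. By the same count, the complement of $R^l(x,\cdot)$ in
$T^{kl}(x,\cdot)\cong\CC^{rkl}$ has codimension at least~$k$.
\end{proof}

\subsection{Connectedness of the fibres}

The argument of the next lemma is close to that of~\cite{Ko}.

\begin{lem}
\label{t:conn}
Every correspondence $R$ has a power all of whose fibres are connected.
\end{lem}

\begin{proof}
Fix $x$ and put $W_l=R^l(x,\cdot)$. This is an irreducible variety, smooth
over $X$ through $\omega$. Let $Y_l\to X$ be the normalization of $X$ in the
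algebraic closure of $\CC(X)$ in $\CC(W_l)$. Let $\delta_l$ be its degree and
$\Delta_l$ its branch locus. The morphism $W_l\to X$ factors through $Y_l$,
and the general fibre of $W_l\to Y_l$ is irreducible.

Since $\alpha,\omega\colon R\to X$ are smooth with connected fibres, the
pull-backs $\alpha^*Y_l$ and $\omega^*Y_{l+1}$ are normal irreducible finite
covers of $R$, of degrees $\delta_l$ and $\delta_{l+1}$. The general fibre of
$W_{l+1}=W_l\times_XR\to\alpha^*Y_l$ is irreducible. Hence
$\CC(\alpha^*Y_l)$ is the algebraic closure of $\CC(R)$ in $\CC(W_{l+1})$.
But $W_{l+1}$ also dominates $\omega^*Y_{l+1}$ over $R$. It follows that
\[
 \CC(\omega^*Y_{l+1})\subset\CC(\alpha^*Y_l),\qquad\delta_{l+1}\leq\delta_l.
\]

Suppose that $\delta_{l+1}=\delta_l$. Then the two covers are isomorphic and
$\alpha^{-1}(\Delta_l)=\omega^{-1}(\Delta_{l+1})$. If $\Delta_l$ had a point
$z$, the non-empty open set $\omega(R(z,\cdot))$ would lie in
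$\Delta_{l+1}$, which is absurd. So $Y_l\to X$ is \'etale, and $\delta_l=1$
because $X$ is simply connected.

Thus $\delta_l$ decreases strictly until it reaches $1$. Moreover $\delta_1$
is bounded independently of $x$, since the fibres of $R\to X\times X$ have a
bounded number of components. We can therefore choose $l$ with $\delta_l=1$
for all $x$. Then $R^{l+1}(x,y)=W_l\times_XR(\cdot,y)$ is smooth over the
irreducible variety $R(\cdot,y)$. Its general fibre is irreducible because
$R(\cdot,y)$ dominates $X$. Hence $R^{l+1}(x,y)$ is irreducible for all $x$
and~$y$.
\end{proof}

\subsection{Doubling}

\begin{lem}
\label{t:compare}
Let $R$ be a correspondence and let $j<c$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item If $R$ is a $j$-fibration, so are all the maps
$\omega\colon R(x,\cdot)\to X$ and $\alpha\colon R(\cdot,y)\to X$.
\item $R^2$ is a $j$-fibration if, for all $x$ and $y$, the following map is
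$j$-connected:
\begin{equation}
\label{kappa}
 \kappa\colon\ R^2(x,y)=R(x,\cdot)\times_XR(\cdot,y)\longrightarrow
 R(x,\cdot)\times^h_XR(\cdot,y).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Composing a map with a $c$-connected map does not affect whether it is
$j$-connected. Let $P_x$ and $Q_y$ be the homotopy fibres of $\alpha$ over
$x$ and of $\omega$ over $y$. They are $c$-connected by
Lemma~\ref{t:sub}(i), so the maps $R(x,\cdot)\to P_x$ and
$R(\cdot,y)\to Q_y$ are $c$-connected. The homotopy fibres of $P_x\to X$ and
of $Q_y\to X$ are those of $R\to X\times X$. This gives (i).

The map $R\times_XR\to R\times^h_XR$ is $c$-connected, since both sides have
$c$-connected homotopy fibres over the first factor. The homotopy fibre of
$R\times^h_XR$ over $(x,y)$ is $P_x\times^h_XQ_y$. This space thus receives
$c$-connected maps from the homotopy fibre of $R^2$ over $(x,y)$ and from
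the target of $\kappa$, and the two agree on $R^2(x,y)$. This gives (ii).
\end{proof}

\begin{lem}
\label{t:double}
Let $R$ be a correspondence with connected fibres.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item The fibres of $R^2$ are connected and have abelian fundamental groups.
\item $R^2$ is a $1$-fibration.
\item If $R$ is a $j$-fibration, with $j\geq1$ and $2j<c$, then $R^2$ is a
$2j$-fibration.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\Phi=R^2(x,y)$. Its projections to $R(x,\cdot)$ and $R(\cdot,y)$ are
smooth with connected fibres, so $\Phi$ is connected. Take a general point
$(\rho,\rho')\in\Phi$ and let $z=\omega(\rho)=\alpha(\rho')$. The fibres of
the two projections through this point are the two factors of
\[
 R(x,z)\times R(z,y)\subset\Phi.
\]
The bases of the projections are simply connected. By
Lemma~\ref{t:general}, the fundamental group of each factor maps onto
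$\pi_1(\Phi)$. The two images commute with each other, which proves (i).

The restriction of $\kappa$ to $R(x,z)\times\{\rho'\}$ is the composite
\[
 R(x,z)\longrightarrow R(x,\cdot)\times^h_X\{\rho'\}\longrightarrow
 R(x,\cdot)\times^h_XR(\cdot,y).
\]
The first map is $1$-connected by Lemma~\ref{t:general}, as $z$ is general,
and the second is $c$-connected. Since $\Phi$ is connected, $\kappa$ is
$1$-connected. Now (ii) follows from Lemma~\ref{t:compare}(ii).

For (iii), let $\Psi$ be a homotopy fibre of $\kappa$. By
Lemmas~\ref{t:compare}(i) and~\ref{t:join}, it is connected and
$\tilde H_i(\Psi,\ZZ)=0$ for $i<2j$. In particular $\pi_1(\Psi)$ is perfect.
By the homotopy exact sequence it is also an extension of a subgroup of
$\pi_1(\Phi)$ by an abelian group, hence solvable by (i). So $\Psi$ is simply
connected, and the Hurewicz theorem shows that it is $(2j-1)$-connected.
Thus $\kappa$ is $2j$-connected and Lemma~\ref{t:compare}(ii) applies.
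\end{proof}

\begin{proof}[Proof of Proposition~\ref{t:path}]
We may suppose that $j$ is a power of $2$. Take $k=j+2$, so that $j<c$, and
let $R$ be as in Lemma~\ref{t:exist}. By Lemma~\ref{t:conn}, a power of $R$
has connected fibres. Squaring it repeatedly and using Lemma~\ref{t:double},
we obtain a power $R^l$ which is a $j$-fibration. By
Lemma~\ref{t:compare}(i), the map $\omega\colon R^l(x,\cdot)\to X$ is a
$j$-fibration for any $x$. It has the required form by Lemma~\ref{t:exist}.
\end{proof}

\section{Deformation spaces}
\label{s:def}

Let $Z\subset\CC^M$ be a smooth closed subvariety with ideal $I$. The
deformation to the normal bundle of $Z$ is the smooth affine variety
\[
 \Def(Z)=\Spec\CC[x_1,\dots,x_M][t,I/t].
\]
The function $t$ is a submersion. The set $\{t\neq0\}$ is
$\CC^M\times\CC^*$, and $\{t=0\}$ is the normal bundle of $Z$. Taking a
tubular neighbourhood of $\{t=0\}$, we see that $\Def(Z)$ is the homotopy
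pushout of the projections $S^1\leftarrow Z\times S^1\to Z$. Hence
(cf.~\cite{ADO})
\begin{equation}
\label{susp}
 \Def(Z)\simeq\Sigma^2Z.
\end{equation}
The same holds for the part of $\Def(Z)$ over a disc $|t|<\varepsilon$.

\subsection{Automorphisms}

When $Z$ is a hypersurface, the first assertion below is due to Kaliman and
Zaidenberg~\cite{KZ}. We use their derivations.

\begin{lem}
\label{t:flex}
Suppose that $Z$ is non-empty and of pure dimension $e$, with $0<e<M$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\Def(Z)$ is flexible.
\item If $Z$ is the disjoint union of a variety $L$ and an affine subspace
$\Lambda$, then every finite subset of $\Def(Z)$ lies in a cell, and
$H_i(\Def(Z),\ZZ)\cong H_{i-2}(L,\ZZ)$ for $i\geq2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ be a non-empty finite subset of $\{t=0\}$ and $F_0$ its image in $Z$.
Choose general linear coordinates
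$(u,v,w)\in\CC^e\times\CC\times\CC^{M-e-1}$. By Bertini's theorem,
$u\colon Z\to\CC^e$ is finite, is \'etale over $u(F_0)$, and $v$ separates
the points of each fibre over $u(F_0)$. So there is $\varphi\in\CC[u]$, with
no zero in $u(F_0)$, such that over $\varphi\neq0$ the ideal of $Z$ is
generated by elements
\[
 h(u,v),\qquad w-r(u,v),
\]
where $\partial h/\partial v$ does not vanish on $Z$. Over $\varphi\neq0$,
the variety $\Def(Z)$ has coordinates $u,v,t$, $y=h/t$ and $w'=(w-r)/t$,
subject to the single relation $ty=h$. The derivation
\[
 \xi=\varphi^K\Bigl(y\,\frac{\partial}{\partial v}
 +\frac{\partial h}{\partial v}\,\frac{\partial}{\partial t}\Bigr)
\]
respects this relation and is locally nilpotent. For $K$ large it preserves
the ring of $\Def(Z)$, and so defines an action of $\CC$. The function
$\xi(t)$ vanishes at no point lying over $Z\cap\{\varphi\neq0\}$, and in
particular at no point of $F$. A general element of this action therefore
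moves $F$ into $\{t\neq0\}$, and keeps there any given finite subset of
$\{t\neq0\}$. Thus every finite subset of $\Def(Z)$ can be moved into
$\{t\neq0\}$ by an automorphism.

The derivations $t\,\partial/\partial x_i$ are also locally nilpotent. They
generate all translations of each fibre $t=t_0\neq0$, and $\xi$ is transverse
to this fibre at some point. So the flexibility condition holds on
$\{t\neq0\}$, and then everywhere. This proves (i).

In case (ii), the complement in $\Def(Z)$ of the normal bundle of $L$ is
$\Def(\Lambda)\cong\CC^{M+1}$. This cell contains $\{t\neq0\}$, so every
finite set lies in one of its images under automorphisms. The formula for
the homology is the Thom isomorphism for the pair
$(\Def(Z),\Def(\Lambda))$.
\end{proof}

\subsection{Varieties with prescribed homology}

\begin{lem}
\label{t:moore}
Let $B_1,\dots,B_r$ be finitely generated abelian groups, and put $B_i=0$ for
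$i>r$. There are connected smooth affine varieties $L'$ and $L''$ such that,
for $i\geq1$,
\[
 H_i(L',\ZZ)=\begin{cases}B_i&i\neq2,\\0&i=2,\end{cases}\qquad
 H_i(L'',\ZZ)=\begin{cases}0&i\neq2,\\B_2&i=2.\end{cases}
\]
\end{lem}

\begin{proof}
Given integers $a_1,\dots,a_s\geq0$, choose distinct non-zero numbers
$y_1,\dots,y_s$. Put $P=\prod(y-y_i)$ and
$G=\sum\lambda_i(y)z^{a_i}$, where the $\lambda_i$ are the Lagrange
polynomials of the $y_i$. Thus $G(y_i,z)=z^{a_i}$.

First write $B_2=\bigoplus\ZZ/a_i$, with $a_i=0$ allowed, and let
\[
 L''=\{u(Pw+G)=y\}\subset\CC^4.
\]
Consider the morphism $\psi=(u,x)\colon L''\to\CC^2$, where $x=Pw+G$. Let
$O$ be the complement of the conics $\Gamma_i=\{ux=y_i\}\cong\CC^*$. Then
$\psi^{-1}(O)\cong O\times\CC$. The pull-back of $\Gamma_i$ is the smooth
reduced divisor $\{y=y_i,\ uz^{a_i}=y_i\}$. If $a_i>0$ it is
$\CC^*\times\CC$ and maps to $\Gamma_i$ by $x=z^{a_i}$; if $a_i=0$ it is
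$\CC^2$. So $L''$ is smooth. By the Thom isomorphism, the map
\[
 H_*(L'',\psi^{-1}(O))\longrightarrow H_*(\CC^2,O)
\]
is injective, with cokernel $\bigoplus\ZZ/a_i$ concentrated in degree $3$.
This cokernel is the reduced homology of the mapping cone of $\psi$, that is,
of $\Sigma L''$. So $L''$ is as required.

Next write $B_1=\ZZ^b\oplus\bigoplus\ZZ/a_i$, with new integers $a_i\geq1$,
and let
\[
 S=\{P^2w=P-G\}\subset\CC^3.
\]
Away from the $y_i$, the map $y\colon S\to\CC$ is a trivial family of affine
lines. Its fibre over $y_i$ is the line $z=0$, with multiplicity $a_i$. The
surface is smooth along this line because $P'(y_i)\neq0$. The part of $S$
over a small disc about $y_i$ is thus equivalent to a circle with a $2$-cell
attached by a map of degree $a_i$.

Let $Z_1,Z_2,\dots$ be a finite list consisting of $b$ copies of the empty
variety and, for each $3\leq i\leq r$, a smooth affine variety whose only
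reduced homology is $B_i$ in degree $i-2$. These exist by induction on $r$.
For $M$ large, embed the $Z_\nu$ in distinct general fibres $\CC^M$ of
$y\colon S\times\CC^{M-1}\to\CC$. Near each of these fibres replace the
trivial family by $\Def(Z_\nu)$. We obtain a smooth variety $L'$, affine over
$\CC$. Outside finitely many values of $y$ it is a trivial bundle with
contractible fibre, so it is equivalent to the wedge of its parts over small
discs about these values. By \eqref{susp}, it has the required homology.
\end{proof}

\section{From homology groups to homotopy groups}
\label{s:link}

The infinite symmetric product turns homology into homotopy~\cite{DT}, but
symmetric products are singular. We replace them by spaces of maps from
finite complete intersections, as is done in the theory of framed
correspondences (cf.~\cite{EHKSY}).

\begin{prop}
\label{t:sym}
Let $Y$ be a smooth affine variety in which every finite subset lies in a
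cell, and let $n\geq2$. There is a smooth simply connected variety $X$,
covered by affine spaces, such that
\[
 \pi_i(X)\otimes\ZZ_{(p)}\cong H_i(Y,\ZZ)\otimes\ZZ_{(p)}
\]
for $2\leq i\leq n+1$ and all primes $p$ with $2p>n+2$.
\end{prop}

We first construct $X$. Put $d=n+2$. Let $B$ be the affine space of systems
$b=(b_1,\dots,b_d)$ of polynomials in $z_1,\dots,z_d$ of the form
\[
 b_i=z_i^d+(\text{terms of total degree}<d).
\]
Their zero scheme $\Zz\subset B\times\CC^d$ is finite and free over $B$, of
degree $m=d^d$. Let $f\colon X\to B$ be the Weil restriction of $Y\times\Zz$
along $\Zz\to B$. A point of $X$ is a pair $(b,\zeta)$, where
$\zeta\colon\Zz_b\to Y$ is a morphism of schemes.

The morphism $f$ is smooth and affine \cite[7.6]{BLR}. Its general fibre
$Y^m$ is irreducible, so $X$ is irreducible. For a cell $C\subset Y$, the
pairs with $\zeta(\Zz_b)\subset C$ form an open subset of $X$ which is a
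trivial vector bundle over $B$, hence a cell. By hypothesis these cells cover
$X$. Both $X$ and $Y$ are simply connected, being smooth with a dense cell.

Fix a prime $p$ with $2p>n+2$. Until the end of the section, homology has
coefficients in $\ZZ/p$. Put $H=\tilde H_*(Y)$; it is concentrated in degrees
at least $2$. Let $\Sym H$ be the free graded commutative algebra on $H$.

\begin{lem}
\label{t:bound}
For $i\leq n+2$ we have $\dim H_i(X)\leq\dim(\Sym H)_i$.
\end{lem}

\begin{proof}
Let $\Hh_i=R^{2r-i}f_!(\ZZ/p)$, where $r$ is the relative dimension of $f$.
This is the $i$-th homology sheaf of $[X]$. With $\beta=\dim B$, Poincar\'e
duality turns the Leray spectral sequence into
\begin{equation}
\label{leray}
 H_c^{2\beta-s}(B,\Hh_i)\Longrightarrow H_{s+i}(X),\qquad s\geq0.
\end{equation}
Let $S_b$ be the set of points of $\Zz_b$. Since $Y$ is smooth, the map
$f^{-1}(b)\to Y^{S_b}$ is a tower of affine space bundles. So the stalk of
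$\Hh=\bigoplus\Hh_i$ at $b$ is
\[
 H_*(Y^{S_b})=\bigoplus_{T\subset S_b}H^{\otimes T}.
\]

Let $\mu_k\colon\Zz^k\to B$ be the $k$-fold fibre product. The evaluation
map $X\times_B\Zz^k\to Y^k$, followed by the projection
$H_*(Y^k)\to H^{\otimes k}$, induces a map of sheaves
$e_k\colon\Hh\to\mu_{k*}H^{\otimes k}$. At a $k$-tuple of points of $S_b$, it
kills $H^{\otimes T}$ unless every element of $T$ occurs in the tuple. If the
tuple enumerates $T$ without repetition, it is the corresponding isomorphism
$H^{\otimes T}\to H^{\otimes k}$.

It follows that the subsheaf $\Hh^{\geq k}=\bigcap_{l<k}\ker e_l$ has stalks
$\bigoplus_{|T|\geq k}H^{\otimes T}$, and that $e_k$ induces an isomorphism
\[
 \Hh^{\geq k}/\Hh^{\geq k+1}\cong(\nu_{k!}H^{\otimes k})^{\mathfrak S_k}.
\]
Here $\nu_k\colon F_k\to B$ is the restriction of $\mu_k$ to the tuples of
distinct points, and $\mathfrak S_k$ acts with the usual signs.

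Only the terms with $2k\leq n+2$ contribute to \eqref{leray} in total degree
at most $n+2$. For these we have $k<p$ and $k\leq d$. By interpolation,
$F_k$ is an affine space bundle over the space of $k$-tuples of distinct
points of $\CC^d$. It is therefore smooth of dimension $\beta$ and
$(2d-2)$-connected. As $k<p$, taking invariants is exact, and
\[
 H_c^{2\beta-s}(B,\Hh^{\geq k}/\Hh^{\geq k+1})
 \cong\bigl(H_s(F_k)\otimes H^{\otimes k}\bigr)^{\mathfrak S_k}.
\]
This is $\Sym^kH$ for $s=0$ and vanishes for $0<s\leq n+2$. The lemma follows
from \eqref{leray}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{t:sym}]
Choose a base point in $Y$ and let $\SP Y$ be the infinite symmetric product.
We have $\pi_i(\SP Y)=H_i(Y,\ZZ)$ for $i\geq1$~\cite{DT}. Moreover the
Pontryagin product gives an isomorphism $\Sym H\to H_*(\SP Y)$ in degrees
less than $2p$. Indeed, by Steenrod's splitting, $\tilde H_*(\SP Y)$ is the
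sum of the groups $\tilde H_*(Y^{\wedge k}/\mathfrak S_k)$. The $k$-th of
these is $\Sym^kH$ for $k<p$, and for every $k$ it vanishes below degree $2k$
because $Y$ is simply connected (see \cite[sections 10 and~12]{DPu}).

Sending $(b,\zeta)$ to the cycle $\zeta_*[\Zz_b]$ defines a continuous map
$\sigma\colon X\to\SP Y$. On a general fibre $Y^m$ of $f$ it is the sum map.
The image of $\sigma_*$ thus contains all products of at most $m$ elements of
$H$, so $\sigma_*$ is onto in degrees at most $n+2$. By Lemma~\ref{t:bound},
it is bijective in these degrees. Both spaces are simply connected and of
finite type. The $p$-local Whitehead theorem now shows that $\sigma$ induces
isomorphisms on $\pi_i\otimes\ZZ_{(p)}$ for $i\leq n+1$.
\end{proof}

\section{The realization theorems}
\label{s:main}

\begin{theo}
\label{t:main}
Let $X$ be a smooth simply connected variety with enough reversible sprays,
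for instance one which is flexible or covered by affine spaces. Let
$D\subset X$ be a divisor, let $F$ be the homotopy fibre of $X-D\to X$, and
let $n\geq1$. There are a hypersurface $V\subset\CC^{n+1}$ and an
$(n+1)$-connected map $\CC^{n+1}-V\to F$. In particular
\[
 \pi_k(\CC^{n+1}-V)\cong\pi_{k+1}(X,X-D)\qquad\text{for }1\leq k\leq n.
\]
If $D$ is smooth, $V$ can be taken smooth.
\end{theo}

\begin{proof}
Take $g\colon\CC^N\to X$ and $Z$ as in Proposition~\ref{t:path}, with
$j=n+1$, and put $W=\CC^N-Z$. We have a commutative diagram
\[
\begin{CD}
 W-g^{-1}(D) @>>> W\times^h_X(X-D)\\
 @VVV @VVV\\
 \CC^N-g^{-1}(D) @>>> \CC^N\times^h_X(X-D)\simeq F.
\end{CD}
\]
The upper arrow is $(n+1)$-connected by Lemma~\ref{t:sub}(ii). The vertical
arrows are $(2n+3)$-connected because $Z$ has codimension at least $n+2$.
So the lower arrow is $(n+1)$-connected.

Since $g$ is dominant, $g^{-1}(D)$ is a hypersurface. Let $V$ be its
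intersection with a general affine subspace $\CC^{n+1}\subset\CC^N$. By the
Zariski--Lefschetz theorem~\cite{HL}, the inclusion of $\CC^{n+1}-V$ in
$\CC^N-g^{-1}(D)$ is $(n+1)$-connected. This gives the required map. Finally,
the subspace misses $Z$ and $g$ is smooth outside $Z$. So if $D$ is smooth,
$V$ is smooth by Bertini's theorem.
\end{proof}

\begin{coro}
\label{t:examples}
Let $n\geq1$. In each of the following cases there is a hypersurface
$V\subset\CC^{n+1}$ whose complement $U$ has the stated property.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item For $X$ as in Theorem~\ref{t:main}: $\pi_k(U)\cong\pi_{k+1}(X)$ for
$2\leq k\leq n$.
\item For $X$ connected and covered by affine spaces: $U$ has an
$(n+1)$-connected map to $\Omega X$.
\item For any non-empty smooth quasi-projective variety $L$: $V$ is smooth
and $U$ has an $(n+1)$-connected map to $S^1\times\Omega\Sigma^2L$.
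\item For $n\geq2$ and any finitely generated abelian group $A$: $V$ is smooth
and irreducible, $\pi_1(U)=\ZZ$, $\pi_k(U)=0$ for $1<k<n$, and
$\pi_n(U)\cong A$.
\end{enumerate}
\end{coro}

\begin{proof}
For (i), take for $X-D$ an aspherical affine open set, such as an Artin
neighbourhood \cite[XI]{SGA}. For (ii), take for $X-D$ a cell.

For (iii), Jouanolou's device lets us suppose that $L$ is affine. Multiplying
its components by affine spaces, we may also suppose that it has pure
positive dimension. Embed it in a large $\CC^M$ and take $X=\Def(L)$ and
$D=\{t=0\}$. By \eqref{susp} and Lemma~\ref{t:flex}(i), $X$ is flexible and
equivalent to $\Sigma^2L$, hence simply connected. The map $X-D\simeq S^1\to X$
is null-homotopic, so its homotopy fibre is $S^1\times\Omega\Sigma^2L$.

For (iv), apply (iii) to a variety $L$ whose only reduced homology is $A$ in
degree $n-1$ (Lemma~\ref{t:moore}), and use the Hurewicz theorem. The
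hypersurface is irreducible because $H_1(U,\ZZ)$ has rank one.
\end{proof}

\begin{theo}
\label{t:groups}
Let $n\geq2$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Let $A_2,\dots,A_n$ be finitely generated abelian groups. There is a
hypersurface in $\CC^{n+1}$ whose complement $U$ has $\pi_1(U)=\ZZ^2$ and, for
$2\leq k\leq n$, a finitely generated group $\pi_k(U)$ with trivial action of
$\pi_1(U)$ such that
\[
 \pi_k(U)\otimes\ZZ_{(p)}\cong A_k\otimes\ZZ_{(p)}
 \qquad\text{for all primes }p>n/2+1.
\]
\item Let $p<n/2$ be a prime. Let $U$ be a Zariski open subset of an affine
space such that $\pi_1(U)$ is free abelian of rank at most $2$ and acts
trivially on $\pi_2(U)$. If $\pi_2(U)\otimes\ZZ_{(p)}\cong\ZZ/p$, then
$\pi_k(U)\otimes\ZZ_{(p)}\neq0$ for some $k$ with $3\leq k\leq n$.
\end{enumerate}
\end{theo}

\begin{proof}[Proof of (i)]
Let $L'$ and $L''$ be given by Lemma~\ref{t:moore} for the groups
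$B_i=A_{i+1}$. After multiplying them by affine spaces we may suppose that
they have the same dimension $e>0$. Embed $L'$, $L''$ and an affine subspace
$\Lambda$ of dimension $e$ in three parallel hyperplanes of some $\CC^M$, and
put $Y=\Def(L'\sqcup L''\sqcup\Lambda)$. By Lemma~\ref{t:flex}(ii), every
finite subset of $Y$ lies in a cell, and
\[
 H_2(Y,\ZZ)=\ZZ^2,\qquad H_{k+1}(Y,\ZZ)=A_k\quad(2\leq k\leq n).
\]

Let $X$ be the variety of Proposition~\ref{t:sym} and let $C$ be a cell in
it. The group $\pi_2(X)=H_2(X,C;\ZZ)$ is free abelian on the components of
$X-C$. Its rank is $2$ by that proposition. Corollary~\ref{t:examples}(ii)
gives a hypersurface complement $U\subset\CC^{n+1}$ with an $(n+1)$-connected
map to $\Omega X$. Thus $\pi_k(U)\cong\pi_{k+1}(X)$ for $k\leq n$. These groups
are finitely generated and have the required localizations. The fundamental
group acts trivially on them because $\Omega X$ is an $H$-space.
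\end{proof}

\begin{proof}[Proof of (ii)]
The obstruction is of the kind introduced by Atiyah and Hirzebruch~\cite{AH},
in its motivic form (cf.~\cite{Ya}). Let $\beta$ be the Bockstein and $P^1$
the first Steenrod power, with $P^1=Sq^2$ if $p=2$. We claim that
\begin{equation}
\label{obstr}
 \beta P^1\beta\,x=0\qquad\text{for every }x\in H^2(U,\ZZ/p).
\end{equation}
We use three facts about the motivic cohomology $H^{a,b}(U,\ZZ/p)$ of a smooth
variety. The realization map $H^{2,2}(U,\ZZ/p)\to H^2(U,\ZZ/p)$ is bijective
\cite[section~6]{V3}. There are operations $\beta$ and $P^1$, of bidegrees
$(1,0)$ and $(2p-2,p-1)$, which are compatible with the topological ones
(\cite{V1}, \cite{V2}). Lastly $H^{2b,b}(U,\ZZ/p)=CH^b(U)/p$. It follows that
$\beta P^1\beta\,x$ is the realization of a class in
\[
 H^{2p+2,\,p+1}(U,\ZZ/p)=CH^{p+1}(U)/p.
\]
This group is zero because $U$ is open in an affine space. This
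proves~\eqref{obstr}.

Now suppose that $\pi_k(U)\otimes\ZZ_{(p)}=0$ for $3\leq k\leq n$. Let
$\tilde U$ be the universal cover and let $\tilde x\in H^2(\tilde U,\ZZ/p)$
correspond to a surjection $\pi_2(U)\to\ZZ/p$. This class is invariant under
$\pi_1(U)$, and $H^3(\pi_1(U),\ZZ/p)=0$. So it is the pull-back of a class on
$U$, and \eqref{obstr} gives $\beta P^1\beta\,\tilde x=0$.

On the other hand $n\geq2p+1$, so the map $\tilde U\to K(\ZZ/p,2)$ defined by
$\tilde x$ becomes $(2p+2)$-connected after localization at $p$. It is
therefore injective on $H^{2p+2}(\,\cdot\,,\ZZ/p)$. By the computations of
Serre and Cartan, $\beta P^1\beta$ does not vanish on the fundamental class
of $K(\ZZ/p,2)$. This is a contradiction.
\end{proof}

\begin{rem}
Adding the hyperplane at infinity presents each of our examples as the
complement of a hypersurface in $\PP^{n+1}$. We do not control the
singularities at infinity, so Corollary~\ref{t:examples}(iv) makes no
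assertion about the projective hypersurfaces with isolated singularities
of~\cite{CL}. Theorem~\ref{t:groups} leaves undecided the primes with
$n/2\leq p\leq n/2+1$. Its second part also depends on the hypothesis on the
fundamental group. We do not know whether every sequence $A_2,\dots,A_n$ is
realized integrally when $\pi_1(U)$ is allowed to be arbitrary.
\end{rem}

\end{document}
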